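\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[skip=8pt plus1pt, indent=0pt]{parskip}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\X}{\mathbb X}
\newcommand{\bbL}{\mathbb L}
\newcommand{\op}{\mathrm{op}}
\newcommand{\DBun}{\mathrm{DBun}}
\newcommand{\DObj}{\mathrm{DObj}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\QCoh}{\mathrm{QCoh}}
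\newcommand{\Sch}{\mathbb S\mathrm{ch}}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Nbd}{Nbd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\lb}{\bar\lambda}
\newcommand{\sm}{\mathsf m}
\newcommand{\se}{\mathsf e}
\newcommand{\su}{\mathsf u}
\newcommand{\sd}{\mathsf d}

\title{Differential bundles in a tangent category and in its opposite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the tangent functors of a tangent category $\X$ have left adjoints, $\X^\op$ is a tangent category too. We prove that the two have the same differential bundles. Under a hypothesis on limits and colimits that holds whenever $\X$ has pullbacks and pushouts, there is an equivalence $\DBun(\X^\op)\simeq\DBun(\X)^\op$ which fixes base objects and respects the tangent structures. This solves a problem raised by Schwarz. The dual of a bundle is obtained by splitting an explicit idempotent, and no negatives, scalars or algebraic presentation are needed.

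As an application, we show that the differential bundles over a coalgebra in a differential category are its comodules, which answers a question of Cockett, Lemay and Lucyshyn-Wright. We also show that differential bundles are modules in every algebraic tangent category and in its opposite. The known classifications for rings, schemes and operads follow.
\end{abstract}

\tableofcontents

\section{Introduction}

Geometry can be done with spaces or with the algebras of functions on them, and much of its power comes from moving between the two. \textbf{Tangent categories}, introduced by Rosick\'y \cite{Ros} and developed by Cockett and Cruttwell \cite{CC14}, accommodate both points of view. A tangent category is a category $\X$ with an endofunctor $T$ that behaves like the tangent bundle of a manifold. Commutative rings form one, with $TA=A[\epsilon]/(\epsilon^2)$. So do affine schemes, with $T(\Spec A)=\Spec\Sym_A\Omega_A$. The second structure comes from the first by a general mechanism: if $T$ and its pullback powers have left adjoints, then these adjoints form a tangent structure on $\X^\op$. The tangent categories of operadic affine schemes \cite{ILL} and of coalgebras in a differential category \cite{CLL} are defined in this way.

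Our subject is the differential bundles of Cockett and Cruttwell \cite{CC18}, which for smooth manifolds are the vector bundles \cite{Mac21}. Cruttwell and Lemay \cite{CL} found that the differential bundles over a commutative ring $A$ form the category of $A$-modules, and that those over $\Spec A$ form its opposite. The bundles themselves look very different. A module $V$ gives the square-zero extension $A\oplus V$ on one side and the symmetric algebra $\Sym_AV$ on the other. Lanfranchi \cite{Lan} extended the second computation to algebras over an operad, and Ching \cite{Ching} gave a characterization of differential bundles that shortens such computations. In each case the answer is found by working with the particular algebras involved.

Schwarz \cite{Sch}, who characterized differential bundles as functors out of the category of free $\mathbb N$-modules, raised the problem of finding a general correspondence between the differential objects of a tangent category and those of its opposite. Earlier, Cockett, Lemay and Lucyshyn-Wright \cite[Section 7]{CLL} had asked for a characterization of the differential objects among the coalgebras of a differential category. We answer both questions, for bundles over an arbitrary base.

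The main result is Theorem \ref{thm:duality}. For every dualizable tangent category $\X$ (Definition \ref{def:dualizable}), it gives an equivalence of tangent categories
\[
\DBun(\X^\op)\;\simeq\;\DBun(\X)^\op
\]
that fixes base objects. Here the morphisms of bundles are the linear ones. A tangent category is dualizable as soon as it has pullbacks and pushouts and $T$ has a left adjoint. Schemes are dualizable, and by Garner's embedding theorem \cite{Gar} every small tangent category is a full subcategory of a dualizable one. Geometrically, a differential bundle in $\X^\op$ is a split first-order thickening of its base. The equivalence sends a thickening to its normal bundle, and a bundle to the first neighbourhood of its zero section.

The proof places both kinds of bundle in a single category. Proposition \ref{prop:closed} and Lemma \ref{lem:transpose} identify the bundles of $\X$ and of $\X^\op$ with two classes of MacAdam's pre-differential bundles \cite{Mac21}, which we call closed and firm. This step rests on Ching's theorem \cite{Ching}. Propositions \ref{prop:reflection} and \ref{prop:key} then compare the two classes by means of an idempotent. The model for the comparison is Quillen's equivalence between closed and firm modules over an idempotent non-unital ring \cite{Qui}.

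The duality allows differential bundles to be computed on whichever side is easier. Corollary \ref{cor:comodules} identifies the differential bundles over a coalgebra in a differential category with its comodules. Theorem \ref{thm:schemes} determines the differential bundles in the opposite of the category of schemes, a tangent category recorded by Vooys \cite{Voo}. Theorem \ref{thm:algebraic} shows that modules must appear for every algebraic theory with an algebraic tangent structure. In Section \ref{sec:limits} we show that some hypothesis on limits is necessary, and that the duality extends neither to additive morphisms nor to connections.

\section{Tangent categories, differential bundles and opposites}

This section recalls the background and defines the tangent categories to which the duality applies.

\begin{notation}
Composition is written by juxtaposition, so $gf$ means $f$ followed by $g$. We omit the subscripts of natural transformations when they are determined by the context. The $n$-th pullback power of $q:E\to M$ is $E_n$, with projections $\pi_0,\dots,\pi_{n-1}$.
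\end{notation}

\subsection{Differential bundles}

We use tangent categories $(\X,T,p,0,+,\ell,c)$ in the sense of \cite[Definition 2.3]{CC14}, so negatives are not assumed. Here $p:T\Rightarrow1$ is the projection, $T_n$ is its $n$-th pullback power, $0:1\Rightarrow T$ and $+:T_2\Rightarrow T$ are the zero and the addition, $\ell:T\Rightarrow T^2$ is the vertical lift, and $c:T^2\Rightarrow T^2$ is the canonical flip.

\begin{definition}\cite[Definition 2.3]{CC18}
A \textbf{differential bundle} over $M$ consists of a morphism $q:E\to M$ whose pullback powers exist and are preserved by the powers of $T$, a commutative monoid structure $\zeta:M\to E$, $\sigma:E_2\to E$ on $q$ in $\X/M$, and a morphism $\lambda:E\to TE$, such that:
\begin{enumerate}
\item $(\lambda,0_M)$ and $(\lambda,\zeta)$ are morphisms of additive bundles from $q$ to $T(q)$ and to $p_E$, respectively;
\item $T(\lambda)\lambda=\ell\lambda$;
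\item $\nu=T(\sigma)\langle0\pi_0,\lambda\pi_1\rangle:E_2\to TE$ exhibits $E_2$ as the pullback of $T(q)$ along $0_M$, and the powers of $T$ preserve this pullback.
\end{enumerate}
A \textbf{linear morphism} is a pair $f:E\to E'$, $g:M\to M'$ with $q'f=gq$ and $\lambda'f=T(f)\lambda$. A \textbf{differential object} is a differential bundle over a terminal object.
\end{definition}

We write $\DBun(\X)$ for the category of differential bundles and linear morphisms; in \cite{Sch} it is called $\DBun_{\mathrm{lin}}(\X)$. Its fibre over $M$ is $\DBun(\X;M)$, and its fibre over a terminal object is $\DObj(\X)$. We use three standard facts from \cite[Sections 2 and 5]{CC18}.
\begin{enumerate}[label=(D\arabic*)]
\item Linear morphisms commute with $\zeta$ and $\sigma$ \cite[Proposition 2.16]{CC18}.
\item If $\X$ has pullbacks and $T$ preserves them, then pulling back bundles makes $\DBun(\X)\to\X$ a fibration.
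\item $\DBun(\X)$ is a tangent category. The functors $T_n$ and the transformations $p,0,+,\ell,c$ are computed separately on the total and base objects.
\end{enumerate}

\subsection{The opposite tangent structure}

Suppose that each $T_n$ has a left adjoint $L_n$, and put $L=L_1$. The transpose of $x:Z\to TY$ is denoted $x^\flat:LZ\to Y$. The transformations $p,0,+,\ell,c$ have mates, among them
\[
p^\circ:1\Rightarrow L,\qquad 0^\circ:L\Rightarrow1,\qquad \ell^\circ:L^2\Rightarrow L .
\]
The five mates make $\X^\op$ a tangent category with tangent functor $L$ \cite[Proposition 5.17]{CC14}. We always give $\X^\op$ this structure. Applying the construction to $\X^\op$ returns $\X$. The definitions of transpose and mate give
\begin{equation}\label{eq:mates}
(T(f)xh)^\flat=fx^\flat L(h),\qquad px=x^\flat p^\circ,\qquad(0f)^\flat=f0^\circ,\qquad(\ell x)^{\flat\flat}=x^\flat\ell^\circ .
\end{equation}

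\subsection{Dualizable tangent categories}

\begin{definition}
A \textbf{pointed bundle} over $M$ is an object $E$ with morphisms $q_E:E\to M$ and $\zeta_E:M\to E$ such that $q_E\zeta_E=1$. A morphism of pointed bundles \textbf{covering} $g:M\to M'$ is a morphism $f:E\to E'$ with $q_{E'}f=gq_E$ and $f\zeta_E=\zeta_{E'}g$. It is \textbf{vertical} if $g$ is an identity. Pointed bundles form a category $\Pt(\X)$, with fibre $\Pt(\X;M)$ over $M$.
\end{definition}

Exchanging the roles of $q$ and $\zeta$ identifies $\Pt(\X^\op)$ with $\Pt(\X)^\op$. For a pointed bundle $E$ over $M$ and $k\geq1$, let $\Lambda_kE$ be the limit in $\X$ of
\begin{equation}\label{eq:Lambda}
M\xrightarrow{\ 0\ }T_kM\xleftarrow{\ T_k(q)\ }T_kE\xrightarrow{\ p\ }E\xleftarrow{\ \zeta\ }M,
\end{equation}
where $0$ and $p$ also denote the zero and the projection of $T_k$. Let $\Sigma_kE$ be the same limit formed in $\X^\op$, that is, the colimit in $\X$ of
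\begin{equation}\label{eq:Sigma}
M\xleftarrow{\ 0^\circ\ }L_kM\xrightarrow{\ L_k(\zeta)\ }L_kE\xleftarrow{\ p^\circ\ }E\xrightarrow{\ q\ }M .
\end{equation}
We put $\Lambda=\Lambda_1$ and $\Sigma=\Sigma_1$. Thus $\Lambda E$ is the object of vertical tangent vectors along the section $\zeta$.

\begin{definition}\label{def:dualizable}
A tangent category $\X$ is \textbf{dualizable} if
\begin{enumerate}[label=(\roman*)]
\item each $T_n$ has a left adjoint;
\item $\Lambda_kE$ and $\Sigma_kE$ exist for every pointed bundle $E$ and every $k\geq1$;
\item every vertical idempotent of a pointed bundle splits in $\X$.
\end{enumerate}
\end{definition}

The definition is symmetric: if $\X$ is dualizable, so is $\X^\op$.

\begin{lemma}\label{lem:sufficient}
Condition (iii) holds if $\X$ has pullbacks or has pushouts. If $\X$ has both and $T$ has a left adjoint, then $\X$ is dualizable.
\end{lemma}
\begin{proof}
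If $\X$ has pullbacks, then $\X/M$ has equalizers, and an idempotent is split by its equalizer with the identity. The case of pushouts is dual. If $\X$ has both, then (ii) is clear, and the $n$-th pushout power of $p^\circ:1\Rightarrow L$ is left adjoint to $T_n$.
\end{proof}

\begin{example}\label{ex:dualizable}
A locally presentable tangent category in which $T$ preserves limits and filtered colimits is dualizable, by the adjoint functor theorem. A tangent category with finite limits and colimits in which $T=(-)^D$ is representable is dualizable, with $L=-\times D$. Garner \cite{Gar} embeds every small tangent category fully into one of the second kind.
\end{example}

\section{Differential bundles as closed and firm lifts}\label{sec:lifts}

In Sections \ref{sec:lifts} to \ref{sec:duality}, $\X$ is a dualizable tangent category. In particular $T$ preserves all limits that exist. The goal of this section is to realize $\DBun(\X)$ and $\DBun(\X^\op)^\op$ as full subcategories of one category.

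\subsection{Closed lifts}

Let $E$ be a pointed bundle over $M$. A cone over \eqref{eq:Lambda} with $k=1$ consists of a morphism $x$ into $TE$ and two morphisms into $M$, both of which must equal $qpx$. Hence the projection $j:\Lambda E\to TE$ is monic, and so is $T(j)$. The object $\Lambda E$ is a pointed bundle over $M$. Its projection is $qpj$, and its section is the morphism whose composite with $j$ is $0\zeta$. The equation $j\Lambda(f)=T(f)j$ makes $\Lambda$ an endofunctor of $\Pt(\X)$ over $\X$.

For pointed bundles $N$ and $Y$, composition with $j$ identifies the morphisms $N\to\Lambda Y$ covering $g$ with the morphisms $x:N\to TY$ that satisfy
\begin{equation}\label{eq:into}
px=\zeta_Ygq_N,\qquad T(q_Y)x=0gq_N,\qquad x\zeta_N=0\zeta_Yg .
\end{equation}

The following theorem of Ching assumes that the limits $\Lambda_kY$ exist and are preserved by the powers of $T$, which is the case here.

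\begin{theorem}\cite[Proposition 4 and Theorem 6]{Ching}\label{thm:ching}
\begin{enumerate}[label=(\alph*)]
\item For every pointed bundle $Y$, the pointed bundle $\Lambda Y$ is a differential bundle whose vertical lift $\kappa$ is determined by $T(j)\kappa=\ell j$.
\item If $E$ is a differential bundle, then $\lambda=j\lb$ for an isomorphism $\lb:E\to\Lambda E$.
\end{enumerate}
\end{theorem}

The objects in the next definition are the pre-differential bundles of \cite{Mac21}. We use a shorter name.

\begin{definition}
A \textbf{lift} is a pointed bundle $E$ with a morphism $\lambda:E\to TE$ such that
\begin{equation}\label{eq:lift}
p\lambda=\zeta q,\qquad T(q)\lambda=0q,\qquad\lambda\zeta=0\zeta,\qquad T(\lambda)\lambda=\ell\lambda .
\end{equation}
A morphism $f$ of pointed bundles between lifts is \textbf{linear} if $\lambda'f=T(f)\lambda$. Lifts and linear morphisms form a category $\Lift(\X)$. By \eqref{eq:into}, $\lambda=j\lb_E$ for a unique vertical morphism $\lb_E:E\to\Lambda E$. The lift $E$ is \textbf{closed} if $\lb_E$ is invertible.
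\end{definition}

Every differential bundle has an underlying lift. In particular, $\Lambda Y$ is a lift for every pointed bundle $Y$.

\begin{lemma}\label{lem:basic}~
\begin{enumerate}[label=(\alph*)]
\item A morphism $f:E\to E'$ of pointed bundles between lifts is linear if and only if $\lb_{E'}f=\Lambda(f)\lb_E$.
\item $\Lambda(f)$ is linear for every morphism $f$ of pointed bundles.
\item $\lb_E$ is linear for every lift $E$.
\item $\Lambda Y$ is closed for every pointed bundle $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), compose the equation with the monomorphism $j$. For (b) and (c), compose with the monomorphism $T(j)$:
\begin{gather*}
T(j)\kappa\Lambda(f)=\ell T(f)j=T^2(f)\ell j=T(j)T(\Lambda f)\kappa,\\
T(j)\kappa\lb_E=\ell\lambda=T(\lambda)\lambda=T(j)T(\lb_E)\lambda .
\end{gather*}
Part (d) combines the two parts of Theorem \ref{thm:ching}.
\end{proof}

\begin{proposition}\label{prop:closed}
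The forgetful functor $\DBun(\X)\to\Lift(\X)$ is fully faithful, and its image consists of the closed lifts.
\end{proposition}
\begin{proof}
It is fully faithful by (D1), and it lands in the closed lifts by Theorem \ref{thm:ching}(b). If $E$ is a closed lift, then $\lb_E$ is an isomorphism of lifts onto the differential bundle $\Lambda E$, by Lemma \ref{lem:basic}(c). Transporting the addition along it makes $E$ a differential bundle with the given $q$, $\zeta$ and $\lambda$.
\end{proof}

\subsection{Firm lifts}

Unlike the notion of a differential bundle, the notion of a lift is unchanged by passing to the opposite category.

\begin{lemma}\label{lem:transpose}
The assignment $\lambda\mapsto\lambda^\flat$ is an isomorphism $\Lift(\X)\cong\Lift(\X^\op)^\op$ that leaves the underlying pointed bundles and their morphisms unchanged.
\end{lemma}
\begin{proof}
By \eqref{eq:mates}, the four equations \eqref{eq:lift} are equivalent, in order, to
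\[
\lambda^\flat p^\circ=\zeta q,\qquad q\lambda^\flat=q0^\circ,\qquad\lambda^\flat L(\zeta)=\zeta0^\circ,\qquad\lambda^\flat L(\lambda^\flat)=\lambda^\flat\ell^\circ .
\]
For the last one, note that $(T(\lambda)\lambda)^{\flat\flat}=(\lambda\lambda^\flat)^\flat=\lambda^\flat L(\lambda^\flat)$. Read in $\X^\op$, where $q$ and $\zeta$ exchange roles, these are again the equations \eqref{eq:lift}, with the second and third interchanged. Likewise $\lambda'f=T(f)\lambda$ is equivalent to $\lambda'^\flat L(f)=f\lambda^\flat$, which is linearity in $\X^\op$.
\end{proof}

\begin{definition}
A lift in $\X$ is \textbf{firm} if the corresponding lift in $\X^\op$ is closed.
\end{definition}

From now on we use Proposition \ref{prop:closed}, in $\X$ and in $\X^\op$, to identify $\DBun(\X)$ with the closed lifts and $\DBun(\X^\op)^\op$ with the firm lifts. Firmness can be expressed without mentioning $L$.

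\begin{proposition}\label{prop:firm}~
\begin{enumerate}[label=(\alph*)]
\item For pointed bundles $N$ and $Y$ there is a natural bijection $\Pt(\X)(\Sigma N,Y)\cong\Pt(\X)(N,\Lambda Y)$ that preserves the morphism covered.
\item A lift $N$ is firm if and only if, for every pointed bundle $Y$, the map
\begin{equation}\label{eq:firm}
\Pt(\X)(N,Y)\longrightarrow\Pt(\X)(N,\Lambda Y),\qquad f\longmapsto\Lambda(f)\lb_N
\end{equation}
is a bijection.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:into} applied in $\X^\op$, the morphisms $\Sigma N\to Y$ covering $g$ correspond to the morphisms $y:LN\to Y$ with
\[
yp^\circ=\zeta_Ygq_N,\qquad q_Yy=gq_N0^\circ,\qquad yL(\zeta_N)=\zeta_Yg0^\circ .
\]
For $y=x^\flat$ these are the equations \eqref{eq:into}, by \eqref{eq:mates}. This proves (a).

Let $N$ be a lift, and let $a:\Sigma N\to N$ correspond to $y=\lambda^\flat$. By definition, $N$ is firm if and only if $a$ is invertible. For $f:N\to Y$, the composite $fa$ corresponds to $y=f\lambda^\flat$, hence to $x=T(f)\lambda$, hence to $\Lambda(f)\lb_N$. So \eqref{eq:firm} is precomposition with $a$ followed by the bijection of (a). The Yoneda lemma gives (b).
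\end{proof}

\section{The normal bundle of a lift}\label{sec:normal}

We now construct the differential bundle that is closest to a given lift $E$, and show that firm lifts cannot distinguish it from $E$. The construction uses the endomorphism
\begin{equation}\label{eq:theta}
\theta=\lb_{\Lambda E}^{-1}\,\Lambda(\lb_E):\Lambda E\longrightarrow\Lambda E,
\end{equation}
which is defined and linear by Lemma \ref{lem:basic}, and is vertical.

For orientation, let $\X$ be the category of commutative rings and let $E=\Sym_AV$, with $\lambda(v)=v\epsilon$ for $v\in V$ and $\lambda(a)=a$ for $a\in A$. Then $\Lambda E$ is the square-zero extension of $A$ by $\bigoplus_{n\geq1}\Sym^n_AV$, and $\theta$ discards the summands with $n\geq2$.

\begin{proposition}\label{prop:reflection}
For every lift $E$, the morphism $\theta$ is idempotent. Split it as
\[
\Lambda E\xrightarrow{\ r\ }\Nor E\xrightarrow{\ i\ }\Lambda E,\qquad ri=1,\quad ir=\theta .
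\]
Then $\Nor E$ is a closed lift, and $\eta_E=r\lb_E:E\to\Nor E$ is vertical and linear, with $i\eta_E=\lb_E$. Every linear morphism from $E$ to a closed lift factors through $\eta_E$ by a unique linear morphism.
\end{proposition}
\begin{proof}
Let $F$ be a closed lift. For a linear morphism $f:E\to F$, put $\tilde f=\lb_F^{-1}\Lambda(f):\Lambda E\to F$. It is linear, and Lemma \ref{lem:basic}(a) gives
\begin{equation}\label{eq:tilde1}
\tilde f\,\lb_E=f .
\end{equation}
For a linear morphism $h:\Lambda E\to F$, the same lemma gives
\begin{equation}\label{eq:tilde2}
\widetilde{h\lb_E}=\lb_F^{-1}\Lambda(h)\Lambda(\lb_E)=\lb_F^{-1}\Lambda(h)\lb_{\Lambda E}\,\theta=h\theta .
\end{equation}
Take $F=\Lambda E$ and $f=\lb_E$, so that $\tilde f=\theta$. Then \eqref{eq:tilde1} says that $\theta\lb_E=\lb_E$, and \eqref{eq:tilde2} with $h=\theta$ says that $\theta=\theta\theta$.

By Definition \ref{def:dualizable}(iii), $\theta$ splits. Give $\Nor E$ the projection $q_{\Lambda E}i$, the section $r\zeta_{\Lambda E}$ and the morphism $\lambda'=T(r)\kappa i$. Since $T(\theta)\kappa=\kappa\theta$, we have $T(i)\lambda'=\kappa i$ and $\lambda'r=T(r)\kappa$. The equations \eqref{eq:lift} for $\Nor E$ now follow from those for $\Lambda E$, because $i$ is a split monomorphism. So $\Nor E$ is a lift, and $i$ and $r$ are vertical and linear. The morphism $\lb_{\Nor E}$ is a retract of the isomorphism $\lb_{\Lambda E}$, so $\Nor E$ is closed. Also $i\eta_E=\theta\lb_E=\lb_E$.

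Finally, let $f:E\to F$ be linear with $F$ closed. Then $f=\tilde f\lb_E=(\tilde fi)\eta_E$. If $f=f'\eta_E$ with $f'$ linear, then \eqref{eq:tilde2} gives $\tilde f=f'r\theta=f'r$, and so $f'=\tilde fi$.
\end{proof}

We call $\Nor E$ the \textbf{normal bundle} of $E$. The next lemma expresses the fact that a pointed map defined only to first order is linear.

\begin{lemma}\label{lem:automatic}
If $N$ is firm and $E$ is closed, then every morphism of pointed bundles $N\to E$ is linear.
\end{lemma}
\begin{proof}
Let $h:N\to E$ be such a morphism. By Proposition \ref{prop:firm}(b), $\lb_Eh=\Lambda(f)\lb_N$ for some $f$. Hence $h=\lb_E^{-1}\Lambda(f)\lb_N$ is a composite of linear morphisms.
\end{proof}

\begin{proposition}\label{prop:key}
If $N$ is firm and $E$ is any lift, then composition with $\eta_E$ is a bijection
\[
\Lift(\X)(N,E)\longrightarrow\Lift(\X)(N,\Nor E).
\]
\end{proposition}
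\begin{proof}
For linear $f:N\to E$ we have $i\eta_Ef=\lb_Ef=\Lambda(f)\lb_N$. Since \eqref{eq:firm} is injective, $\eta_Ef$ determines $f$.

Now let $h':N\to\Nor E$ be linear, and put $h=ih':N\to\Lambda E$. Then $h$ is linear and $\theta h=h$. Since \eqref{eq:firm} is surjective, $h=\Lambda(f)\lb_N$ for a morphism $f:N\to E$ of pointed bundles. Using \eqref{eq:theta} and then the linearity of $h$, we compute
\[
\Lambda(\lb_Ef)\lb_N=\Lambda(\lb_E)h=\lb_{\Lambda E}\,\theta h=\lb_{\Lambda E}\,h=\Lambda(h)\lb_N .
\]
Injectivity of \eqref{eq:firm} for $Y=\Lambda E$ gives $\lb_Ef=h$. Therefore $\lb_Ef=\Lambda(f)\lb_N$, so $f$ is linear, and $\eta_Ef=rh=h'$.
\end{proof}

\section{Establishing the duality}\label{sec:duality}

Since $\X^\op$ is dualizable, the results of Section \ref{sec:normal} hold in $\X^\op$ as well. We translate them back with Lemma \ref{lem:transpose}, which exchanges closed and firm lifts. For every lift $E$ we obtain a firm lift $\Nbd E$, the \textbf{first neighbourhood} of its zero section, and a vertical linear morphism $\varepsilon_E:\Nbd E\to E$. Composition with $\varepsilon_E$ gives bijections
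\begin{align}
\Lift(\X)(N,\Nbd E)&\cong\Lift(\X)(N,E)&&\text{for $N$ firm},\label{eq:dual1}\\
\Lift(\X)(E,F)&\cong\Lift(\X)(\Nbd E,F)&&\text{for $F$ closed}.\label{eq:dual2}
\end{align}
These are Propositions \ref{prop:reflection} and \ref{prop:key} for $\X^\op$. The universal properties of $\eta$ and $\varepsilon$ make $\Nor$ and $\Nbd$ functors over $\X$.

\begin{theorem}\label{thm:duality}
Let $\X$ be a dualizable tangent category.
\begin{enumerate}[label=(\alph*)]
\item For differential bundles $N$ in $\X^\op$ and $E$ in $\X$ there are natural bijections
\[
\DBun(\X)(\Nor N,E)\;\cong\;\Pt(\X)(N,E)\;\cong\;\DBun(\X^\op)(\Nbd E,N),
\]
and they preserve the morphism covered.
\item The functors $\Nor$ and $\Nbd$ form an equivalence $\DBun(\X^\op)^\op\simeq\DBun(\X)$ over $\X$. In particular, for every object $M$,
\[
\DBun(\X^\op;M)\;\simeq\;\DBun(\X;M)^\op .
\]
\item Under this equivalence, the tangent structure of $\DBun(\X^\op)$ is the opposite of the tangent structure of $\DBun(\X)$: each $L_n$ becomes left adjoint to $T_n$, and the structure transformations are mates.
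\end{enumerate}
\end{theorem}
\begin{proof}
(a) Regard $N$ as a firm lift and $E$ as a closed lift. Proposition \ref{prop:reflection} and \eqref{eq:dual1} give natural bijections
\[
\Lift(\X)(\Nor N,E)\cong\Lift(\X)(N,E)\cong\Lift(\X)(N,\Nbd E),
\]
and the middle set is $\Pt(\X)(N,E)$ by Lemma \ref{lem:automatic}. The morphism covered is preserved because $\eta$ and $\varepsilon$ are vertical.

(b) By (a), the functor $\Nor$ from firm to closed lifts is left adjoint to the functor $\Nbd$ from closed to firm lifts, with vertical unit and counit. For firm lifts $N$ and $N'$, Propositions \ref{prop:key} and \ref{prop:reflection} give bijections
\[
\Lift(\X)(N,N')\cong\Lift(\X)(N,\Nor N')\cong\Lift(\X)(\Nor N,\Nor N').
\]
Their composite sends $f$ to $\Nor(f)$, since $\eta_{N'}f=\Nor(f)\eta_N$. So $\Nor$ is fully faithful on firm lifts. In the same way, \eqref{eq:dual2} and \eqref{eq:dual1} show that $\Nbd$ is fully faithful on closed lifts. Hence both the unit and the counit are invertible.

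(c) By (D3), the pointed bundles underlying $L_nN$ and $T_nE$ are obtained by applying $L_n$ and $T_n$ to the total and base objects. Transposition in $\X$ therefore gives a natural bijection $\Pt(\X)(L_nN,E)\cong\Pt(\X)(N,T_nE)$. By (a) this reads
\[
\DBun(\X)(\Nor L_nN,E)\cong\DBun(\X)(\Nor N,T_nE),
\]
which is the required adjunction. Under the identification in (a), the composite adjunction $L^2\dashv T^2$ is likewise given by transposition in $\X$. That two transformations are mates is an equation between transposes, as in \eqref{eq:mates}. By (D3), each such equation can be checked on total and base objects, where it holds by the definition of $\X^\op$.
\end{proof}

The differential objects of $\X^\op$ are its bundles over an initial object of $\X$. So the correspondence sought in \cite{Sch} takes the following form.

\begin{corollary}
If $\X$ is dualizable and has an initial object $O$, then $\DObj(\X^\op)\simeq\DBun(\X;O)^\op$. If $O$ is also terminal, then $\DObj(\X^\op)\simeq\DObj(\X)^\op$.
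\end{corollary}

The second statement needs its hypothesis. Commutative rings have only the trivial differential object, while those of affine schemes form the opposite of the category of abelian groups.

Limits and pullbacks of differential bundles are easy to form. The duality supplies the corresponding colimits and pushforwards.

\begin{corollary}\label{cor:consequences}
Let $\X$ be dualizable and let $M$ be an object.
\begin{enumerate}[label=(\alph*)]
\item The forgetful functor $\DBun(\X;M)\to\Pt(\X;M)$ has the left adjoint $\Nor\Sigma$. The functor $\Lambda:\Pt(\X;M)\to\DBun(\X;M)$ has the left adjoint $\Nbd$.
\item If $\X$ has pullbacks and pushouts, then $\DBun(\X;M)$ has finite limits and finite colimits, and every pullback functor between fibres of $\DBun(\X)$ has a left adjoint. If $\X$ is complete and cocomplete, so is $\DBun(\X;M)$.
\item The linear vector fields on a bundle $E$, that is, the sections of $p:TE\to E$ in $\DBun(\X)$, are in bijection with the linear vector fields on $\Nbd E$ in $\DBun(\X^\op)$.
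\end{enumerate}
\end{corollary}
\begin{proof}
(a) All morphisms here are vertical. For a pointed bundle $Y$ and a differential bundle $E$, Theorem \ref{thm:duality} and Proposition \ref{prop:firm} give
\begin{gather*}
\DBun(\Nor\Sigma Y,E)\cong\Pt(\Sigma Y,E)\cong\Pt(Y,\Lambda E)\cong\Pt(Y,E),\\
\Pt(\Nbd E,Y)\cong\Pt(\Nbd E,\Lambda Y)\cong\DBun(\Nor\Nbd E,\Lambda Y)\cong\DBun(E,\Lambda Y).
\end{gather*}
(b) The category $\Pt(\X;M)$ has the limits in question, formed in $\X/M$, and $\Lambda$ preserves them by Proposition \ref{prop:firm}(a). Thus for a diagram of closed lifts $E_\alpha$, the isomorphisms $\lb_{E_\alpha}$ make the limit a closed lift, and this is the limit in $\DBun(\X;M)$. The same argument in $\X^\op$ and Theorem \ref{thm:duality}(b) give the colimits. By (D2), both $\DBun(\X)\to\X$ and $\DBun(\X^\op)\to\X^\op$ are fibrations. So the first is also an opfibration, which gives the left adjoints.

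(c) By Theorem \ref{thm:duality}(c), transposition takes sections of $p$ to retractions of $p^\circ$.
\end{proof}

\section{Classifying differential bundles}\label{sec:classify}

In this section we compute differential bundles in three settings. The first two use the following lemma, which reduces the classification on both sides to a description of one functor on one side.

\begin{lemma}\label{lem:recognition}
Let $\X$ be dualizable and let $M$ be an object. Suppose that functors $K:\Pt(\X;M)\to\mathbb M$ and $W:\mathbb M\to\Pt(\X;M)$ satisfy $KW\cong1$ and $WK\cong\Lambda$. Then
\[
\DBun(\X;M)\simeq\mathbb M\qquad\text{and}\qquad\DBun(\X^\op;M)\simeq\mathbb M^\op .
\]
\end{lemma}
\begin{proof}
Let $U:\DBun(\X;M)\to\Pt(\X;M)$ be the forgetful functor, and let $\hat\Lambda$ be $\Lambda$ regarded as a functor into $\DBun(\X;M)$. Then $U\hat\Lambda=\Lambda$, and $\lb$ is an isomorphism $1\cong\hat\Lambda U$. Hence
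\[
(KU)(\hat\Lambda W)\cong KWKW\cong1,\qquad(\hat\Lambda W)(KU)\cong\hat\Lambda U\hat\Lambda U\cong1 .
\]
The second equivalence follows from Theorem \ref{thm:duality}.
\end{proof}

\begin{example}
Let $\X$ be the category of algebras over an operad in modules over a commutative ring, with $TA=A\ltimes A$ \cite{ILL}. It is dualizable by Example \ref{ex:dualizable}. Let $K(E)=\ker q_E$, regarded as an operadic $A$-module through $\zeta_E$, and let $W(V)=A\ltimes V$. Then $KW\cong1$, and $\Lambda E\subseteq E\ltimes E$ consists of the pairs $(\zeta_E(a),v)$ with $v\in K(E)$, so $\Lambda\cong WK$. Lemma \ref{lem:recognition} gives the classifications for rings in \cite{CL} and for operadic affine schemes in \cite{Lan}.
\end{example}

\subsection{Differential categories}

We begin with the dual convention. Let $\bbL$ be a codifferential category with finite biproducts \cite{BCS,CLL}. Thus $\bbL$ is symmetric monoidal, with unit $I$ and symmetry $\tau$, and is enriched in commutative monoids compatibly with $\otimes$. It carries a monad $(S,\sm,\se)$, a natural commutative monoid structure $(\nabla,\su)$ on each $SV$ for which $\sm$ is a monoid morphism, and a natural transformation $\sd:SV\to SV\otimes V$. We will use the linear, product and chain rules for $\sd$:
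\[
\sd\se=\su\otimes1,\qquad
\sd\nabla=(\nabla\otimes1)\big((1\otimes\sd)+(1\otimes\tau)(\sd\otimes1)\big),\qquad
\sd\sm=(\nabla\otimes1)(\sm\otimes\sd)\sd .
\]
Every $S$-algebra $(A,\alpha)$ is a commutative monoid in $\bbL$ with multiplication $\alpha\nabla(\se\otimes\se)$ and unit $\alpha\su$, and homomorphisms of $S$-algebras are monoid morphisms. Let $\Mod_A$ be the category of modules $(V,\rho:A\otimes V\to V)$ over this monoid.

The following construction is due to Blute, Lucyshyn-Wright and O'Neill \cite{BLO}. We include the verification of the properties we need.

\begin{lemma}\label{lem:semidirect}
For an $A$-module $V$, put $h=\alpha S(\pi_0):S(A\oplus V)\to A$ and
\[
w=\langle h,\ \rho(h\otimes\pi_1)\sd\rangle:S(A\oplus V)\to A\oplus V .
\]
\begin{enumerate}[label=(\alph*)]
\item The pair $(A\oplus V,w)$ is an $S$-algebra, denoted $A\ltimes V$.
\item If $f:A\to A'$ is a homomorphism and $g:V\to V'$ satisfies $g\rho=\rho'(f\otimes g)$, then $f\oplus g:A\ltimes V\to A'\ltimes V'$ is a homomorphism.
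\item The multiplication of $A\ltimes V$ restricts on $A\otimes V$ to the action $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The linear rule gives $w\se=1$. The algebra axiom for $\alpha$ gives $h\sm=hS(w)$, which is the first component of $w\sm=wS(w)$. For the second component, we use the chain rule, the fact that $h$ is a monoid morphism, the associativity of $\rho$ and the naturality of $\sd$:
\[
\pi_1w\sm=\rho(h\sm\otimes\pi_1w)\sd=\rho(h\otimes\pi_1)(S(w)\otimes w)\sd=\pi_1wS(w).
\]
(b) The first components agree because $f$ is a homomorphism. The second components agree by the naturality of $\sd$ and the equation for $g$.

(c) The product and linear rules give $\sd\nabla(\se\otimes\se)=(\se\otimes1)+(\se\otimes1)\tau$. So the second component of the multiplication is $\rho(\pi_0\otimes\pi_1)+\rho(\pi_0\otimes\pi_1)\tau$, which restricts to $\rho$ on $A\otimes V$. The first component vanishes there, since $\pi_0$ is a monoid morphism.
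\end{proof}

By \cite[Sections 5 and 6]{CLL}, the category $\Alg(S)$ of $S$-algebras is a tangent category with $TA=A\ltimes A$ and $T(f)=f\oplus f$, where $p$ and $0$ are the first projection and the first injection. If $\Alg(S)$ has reflexive coequalizers, then each $T_n$ has a left adjoint.

\begin{theorem}\label{thm:codifferential}
Suppose that $\Alg(S)$ has reflexive coequalizers and that split epimorphisms in $\bbL$ have kernels. Then $\Alg(S)$ is dualizable, and for every $S$-algebra $A$,
\[
\DBun(\Alg(S);A)\simeq\Mod_A,\qquad\DBun(\Alg(S)^\op;A)\simeq\Mod_A^\op .
\]
\end{theorem}
\begin{proof}
By Linton's theorem \cite{Lin}, $\Alg(S)$ has finite colimits. This gives the objects $\Sigma_kE$ and condition (iii). Let $E$ be a pointed bundle over $A$, and let $\iota:V\to E$ be the kernel of $q$ in $\bbL$. The underlying object of $T_kE$ is $E\oplus E^{\oplus k}$, so the limit of \eqref{eq:Lambda} in $\bbL$ is $A\oplus V^{\oplus k}$. The forgetful functor to $\bbL$ creates limits, so $\Lambda_kE$ exists and $\Alg(S)$ is dualizable.

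Since $q$ is a monoid morphism and $q\iota=0$, the composite of $\zeta\otimes\iota:A\otimes V\to E\otimes E$ with the multiplication of $E$ factors through $\iota$. This makes $K(E)=V$ an $A$-module, functorially in $E$. In the other direction, $W(V)=A\ltimes V$ is a pointed bundle over $A$, functorially in $V$, by Lemma \ref{lem:semidirect}(b). Lemma \ref{lem:semidirect}(c) gives $KW\cong1$.

The underlying morphism of $j:\Lambda E\to TE$ is the monomorphism $\zeta\oplus\iota$. By Lemma \ref{lem:semidirect}(b), it is also a homomorphism $A\ltimes K(E)\to E\ltimes E$. At most one algebra structure on the domain of a monomorphism makes it a homomorphism, so $\Lambda E\cong WK(E)$, naturally in $E$. Now apply Lemma \ref{lem:recognition}.
\end{proof}

A differential category is the opposite of a codifferential category, and its comonad is written $!$. The tangent structure on the category of $!$-coalgebras is defined in \cite{CLL} as the opposite of the one above. So we can answer the question of \cite[Section 7]{CLL}.

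\begin{corollary}\label{cor:comodules}
Consider a differential category with finite biproducts in which split monomorphisms have cokernels, and whose category of $!$-coalgebras has coreflexive equalizers.
\begin{enumerate}[label=(\alph*)]
\item The category of differential bundles over a $!$-coalgebra $C$ is equivalent to the category of comodules over its underlying comonoid. In particular, differential objects are equivalent to comodules over $!0$.
\item If the counit $!0\to I$ is invertible, as it is in the presence of the Seely isomorphisms, then the objects underlying differential objects are exactly the cofree coalgebras, up to isomorphism.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) restates Theorem \ref{thm:codifferential}, since $!0$ is the terminal coalgebra. For (b), return to algebras and let $A=S0\cong I$, so that $\Mod_A\simeq\bbL$. Let $E$ be the bundle corresponding to an object $V$. By Corollary \ref{cor:consequences}(a), the vertical morphisms $\Nbd E\to Y$ correspond to the morphisms $V\to\ker q_Y$ in $\bbL$. So do the vertical morphisms $SV\to Y$. Hence $\Nbd E\cong SV$.
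\end{proof}

\begin{example}
The hypotheses hold for the following examples from \cite{CLL}. For commutative algebras over a commutative rig, and for $C^\infty$-rings, the differential bundles over $A$ form the category of $A$-modules, and those over $A$ in the opposite category form its opposite. For cocommutative coalgebras over a field, the differential bundles over $C$ are the $C$-comodules.
\end{example}

\subsection{Schemes}

Fix a base scheme $B$. For a $B$-scheme $M$ and a quasi-coherent sheaf $\mathcal F$ on it, let $M[\mathcal F]$ be the relative spectrum of the square-zero extension $\mathcal O_M\oplus\mathcal F$. A $B$-morphism $M[\mathcal F]\to Y$ is the same as a $B$-morphism $a:M\to Y$ together with a morphism $a^*\Omega_{Y/B}\to\mathcal F$. In the usual tangent structure on $\Sch_B$, the functor $T_k$ has the left adjoint $L_kM=M[\mathcal O_M^{\oplus k}]$; see \cite{Gar,Voo}. Schemes do not have all pushouts, but they have the ones we need.

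\begin{theorem}\label{thm:schemes}
The tangent category $\Sch_B$ is dualizable, and for every $B$-scheme $M$,
\[
\DBun(\Sch_B^\op;M)\simeq\QCoh(M),\qquad\DBun(\Sch_B;M)\simeq\QCoh(M)^\op .
\]
\end{theorem}
\begin{proof}
Since $\Sch_B$ has pullbacks, only the colimits $\Sigma_kE$ are in question. The inclusion of $\QCoh(M)$ into all $\mathcal O_M$-modules has a right adjoint $Q$ \cite[Tag 077P]{Stacks}. For a pointed bundle $E$ over $M$, put
\[
K(E)=Q\big(\ker(q_*\mathcal O_E\to\mathcal O_M)\big),
\]
where the morphism is induced by $\zeta$. A cocone under \eqref{eq:Sigma} with vertex $Y$ consists of a morphism $a:M\to Y$ and a morphism $\varphi:q^*a^*\Omega_{Y/B}\to\mathcal O_E^{\oplus k}$ with $\zeta^*\varphi=0$. By adjunction, $\varphi$ is the same as a morphism $a^*\Omega_{Y/B}\to(q_*\mathcal O_E)^{\oplus k}$ whose composite to $\mathcal O_M^{\oplus k}$ vanishes. As $a^*\Omega_{Y/B}$ is quasi-coherent, this is the same as a morphism $a^*\Omega_{Y/B}\to K(E)^{\oplus k}$. These correspondences are natural in $Y$ and $E$, so $\Sigma_kE\cong M[K(E)^{\oplus k}]$.

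For $k=1$ this is an isomorphism of pointed bundles: on both sides, restriction along the section returns $a$, and the projection to $M$ corresponds to the pair $(1_M,0)$. With $W(\mathcal F)=M[\mathcal F]$ we thus have $WK\cong\Sigma$ and $KW\cong1$. Apply Lemma \ref{lem:recognition} to $\Sch_B^\op$.
\end{proof}

The second equivalence is due to Cruttwell and Lemay \cite{CL}, who show that $\mathcal F$ corresponds to the bundle $\Spec\Sym\mathcal F$. Vertical morphisms of pointed bundles $M[\mathcal F]\to\Spec\Sym\mathcal G$ are morphisms $\mathcal G\to\mathcal F$, so Theorem \ref{thm:duality}(a) gives $\Nor M[\mathcal F]\cong\Spec\Sym\mathcal F$. For instance, the dual of $TM$ is $M[\Omega_{M/B}]$, the first neighbourhood of the diagonal. This explains the names $\Nor$ and $\Nbd$.

\subsection{Algebraic theories}

Call a tangent category \textbf{algebraic} if it is the category of algebras of a finitary, possibly many-sorted, algebraic theory, and $T$ preserves limits and sifted colimits. For a one-sorted theory, the condition on $T$ holds whenever the underlying set of $TA$ is naturally $A\times A$. A \textbf{module} over a small category $\mathcal U$ enriched in commutative monoids is an enriched functor from $\mathcal U^\op$ to commutative monoids.

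\begin{theorem}\label{thm:algebraic}
Every algebraic tangent category $\X$ is dualizable. For every object $A$ there is a small category $\mathcal U_A$, enriched in commutative monoids and with one object for each element of $A$, such that
\[
\DBun(\X;A)\simeq\Mod(\mathcal U_A),\qquad\DBun(\X^\op;A)\simeq\Mod(\mathcal U_A)^\op .
\]
If $\X$ has negatives, then both categories are abelian.
\end{theorem}
\begin{proof}
By Example \ref{ex:dualizable}, $\X$ is dualizable. By Corollary \ref{cor:consequences}(b), $\mathbb D=\DBun(\X;A)$ is complete and cocomplete. For an element $a$ of $A$, of any sort, let $\Phi_a(E)=q_E^{-1}(a)$. On $\Pt(\X;A)$ this functor is represented by the algebra obtained from $A$ by freely adjoining an element over $a$. By Corollary \ref{cor:consequences}(a), $\Phi_a$ is represented on $\mathbb D$ by some bundle $P_a$. The functors $\Phi_a$ are jointly faithful and jointly reflect isomorphisms, so the $P_a$ form a strong generator.

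We claim that each $\Phi_a$ preserves sifted colimits. Let $(E_\alpha)$ be a sifted diagram in $\mathbb D$ and let $E$ be its colimit in $\X$, which is computed on underlying sets. The structure maps of the $E_\alpha$ make $E$ a lift over $A$, and $E$ is the colimit of the diagram among such lifts. Colimits of sets commute with taking fibres over a fixed set. So the claim follows once we know that $E$ is closed.

The isomorphisms $\nu:E_\alpha\times_AE_\alpha\to A\times_{TA}TE_\alpha$ are natural by (D1), and they satisfy
\[
p\nu(e,e')=e,\qquad\nu(\zeta qe,e)=\lambda e .
\]
Sifted colimits of sets commute with finite products in each fibre, and $T$ preserves sifted colimits. So in the colimit we obtain a bijection $\nu:E\times_AE\to A\times_{TA}TE$ satisfying the same two equations. By the first, $\nu$ restricts to a bijection from the pairs $(\zeta qe,e)$ onto $\Lambda E$. By the second, $\lb_E$ is therefore bijective. This proves the claim.

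A cocomplete category with a strong generator of objects whose hom-functors preserve sifted colimits is equivalent to the category of finite-product-preserving functors $\mathcal P^\op\to\mathrm{Set}$, where $\mathcal P$ is the closure of the generator under finite coproducts \cite[Theorem 6.9]{ARV}. The zero and the addition of a differential bundle are linear, and by (D1) they make every object of $\mathbb D$ a commutative monoid, naturally. So $\mathbb D$ is enriched in commutative monoids and has finite biproducts. Let $\mathcal U_A$ have the elements of $A$ as objects and $\mathbb D(P_a,P_b)$ as hom-monoids. Then $\mathcal P$ is equivalent to the category of matrices over $\mathcal U_A$, and the functors in question are the $\mathcal U_A$-modules. The second equivalence is Theorem \ref{thm:duality}.

If $\X$ has negatives, then negation in $TE$ restricts to $\Lambda E\cong E$, so the fibres of every differential bundle are groups. The hom-monoids $\mathbb D(P_a,P_b)=\Phi_a(P_b)$ are then groups, and $\Mod(\mathcal U_A)$ is abelian.
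\end{proof}

\section{Limits of the duality}\label{sec:limits}

The three examples in this section rule out natural strengthenings of Theorem \ref{thm:duality}.

\begin{example}[Left adjoints alone are not enough]
Let $\X$ be the full subcategory of commutative $\mathbb Q$-algebras isomorphic to $C\otimes P$, where $C$ is finitely generated and $P$ is a polynomial ring in at most countably many variables. It is closed under each $T_n$. Since $L_n$ preserves coproducts, it is also closed under each $L_n$. So $\X$ is a tangent category satisfying condition (i) of Definition \ref{def:dualizable}.

Because $\mathbb Q[x]$ lies in $\X$, every limit in $\X$ is a limit of algebras. By the proof of Theorem \ref{thm:codifferential}, a differential bundle over $\mathbb Q$ in $\X$ therefore has the form $\mathbb Q\ltimes V$. Its augmentation ideal is nilpotent, which forces $P=\mathbb Q$ and $\dim V<\infty$. On the other hand, $\mathbb Q[x_1,x_2,\dots]$ is a differential bundle over $\mathbb Q$ in $\X^\op$, since all the pushouts in the definition lie in $\X$. Shifting the variables gives it a non-invertible linear endomorphism with a one-sided inverse. No finite-dimensional vector space has such an endomorphism, so $\DBun(\X^\op;\mathbb Q)\not\simeq\DBun(\X;\mathbb Q)^\op$.
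\end{example}

\begin{example}[Additive morphisms]
The classification in \cite{Sch} also covers additive morphisms, which are required to commute with $q$, $\zeta$ and $\sigma$ but not with $\lambda$. These admit no duality. Let $\X$ be the category of commutative $\mathbb F_p$-algebras, and consider bundles over $\mathbb F_p$. In $\X$, the additive endomorphisms of $\mathbb F_p\ltimes V$ are the linear endomorphisms of $V$. They form a monoid that is finite or non-commutative. In $\X^\op$, the additive endomorphisms of the affine line are the polynomials $\sum c_ix^{p^i}$ under composition. They form an infinite commutative monoid.
\end{example}

\begin{example}[Connections]
Schwarz \cite[Section 7]{Sch} also asks how connections and dynamical systems behave under opposites. Linear vector fields correspond by Corollary \ref{cor:consequences}(c), but connections do not. A vertical connection \cite{CC17} on $E$ is a morphism $k:TE\to E$ that satisfies, among other equations, $k\lambda=1$ and $kT(\zeta)=\zeta p$. For $E=A\ltimes V$ in commutative rings, the second equation gives $k(\epsilon)=0$. The first then gives $v=k(v\epsilon)=0$ for all $v\in V$. So $A\ltimes A$ has no connection when $A\neq0$, although its dual is the trivial line bundle over $\Spec A$, which has one.
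\end{example}

\section{Concluding remarks}

\subsection{Relation to Quillen's theorem}

For a ring $R$ without unit and with $R^2=R$, Quillen \cite{Qui} proved that the firm modules, those with $R\otimes_RV\cong V$, are equivalent to the closed modules, those with $V\cong\mathrm{Hom}_R(R,V)$; see also \cite{Pos}. Kelly and Lawvere \cite{KL} study the same pattern for essential localizations. If $T=(-)^D$ and the base is a point, then $\Lambda$ is the pointed mapping space out of $D$, its left adjoint $\Sigma$ is the smash product with $D$, and a lift is a module over the non-unital semigroup $D$. The universality of the vertical lift says that the multiplication $D\wedge D\to D$ is invertible. This is why the equalizer that defines module homomorphisms out of $D$ is split, by the idempotent $\theta$.

\subsection{Relation to the classifications of MacAdam, Ching and Schwarz}

MacAdam \cite{Mac21} regards lifts as coalgebras for $(T,\ell)$. In \cite[Chapter 2]{Mac23} he studies the equalizer of $\ell$ and $T(\lambda)$ and the resulting non-singular lifts. Proposition \ref{prop:reflection} is a version of that construction in which the equalizer is split. The functor $\Lambda$ and Theorem \ref{thm:ching} are Ching's \cite{Ching}. What is added here is the description of the bundles of $\X^\op$ as firm lifts and their comparison with closed lifts. Combined with \cite[Theorem 6.3]{Sch}, the duality says that the differential functors from the category $\mathbb N^\bullet$ of free modules to $\X^\op$, with linear transformations, form the opposite of the corresponding category for $\X$.

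\subsection{Future work in tangent infinity categories}

Apart from Ching's theorem, the proof of Theorem \ref{thm:duality} uses only adjunctions and retracts. This suggests an analogue for the tangent $\infty$-categories of \cite{BBC}, with the differential bundles of Arro and Ching announced in \cite{Sch}. It would require a coherent form of Theorem \ref{thm:ching}, which we have not proved.

\end{document}
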